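\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Ra}{\Rightarrow}

\title[Bounded degree trees in tournaments]{Bounded degree trees in tournaments
with a constant number of spare vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $\Delta$ there is a constant $C$ such that any tournament
on $n+C$ vertices contains any oriented tree on $n$ vertices with maximum degree
at most $\Delta$. This answers a question of K\"uhn, Mycroft and Osthus, who
proved the same statement with $o(n)$ in place of $C$. It follows that the
conjecture of Havet and Thomass\'e on trees with a given number of leaves holds
for all sufficiently large trees of bounded maximum degree.
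\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

How large must a tournament be in order to be sure of containing a given oriented
tree on $n$ vertices? Sumner conjectured in 1971 that $2n-2$ vertices always
suffice. H\"aggkvist and Thomason~\cite{HT} obtained the first linear bound, and
Havet and Thomass\'e~\cite{HTh} brought median orders to the problem. We shall
make frequent use of the following bound of El Sahili.

\begin{theo}[\cite{ES}]\label{sahili}
For $n\ge2$, every tournament on $3n-3$ vertices contains every oriented tree on
$n$ vertices.
\end{theo}

The coefficient $3$ was lowered to $21/8$ by Dross and Havet~\cite{DH} and to
$18/7$ by Ai and Lian~\cite{AL}. K\"uhn, Mycroft and Osthus~\cite{KMO2} proved
the conjecture for all large $n$. Their proof builds on an approximate
version~\cite{KMO}, in which they also showed that trees of bounded degree need
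far fewer vertices.

\begin{theo}[\cite{KMO}]\label{kmo}
For all $\alpha>0$ and $\Delta$ there is $n_0$ such that, for $n\ge n_0$, every
tournament on at least $(1+\alpha)n$ vertices contains every oriented tree on $n$
vertices with maximum degree at most $\Delta$.
\end{theo}

They asked whether $\alpha n$ can be replaced by a constant depending only on
$\Delta$. Later work relaxed the degree condition in Theorem~\ref{kmo}: Mycroft
and Naia~\cite{MN} allowed $\Delta$ to be polylogarithmic in $n$, and Benford and
Montgomery~\cite{BM2} allowed $\Delta\le cn$ with $c=c(\alpha)>0$. In both
results the error term is still $\alpha n$, and the question is recorded as open
in~\cite{BM2}. Smaller error terms were known for special trees. No spare vertex
is needed for large trees of polylogarithmic degree which have linearly many
pendant stars of two prescribed kinds~\cite{MN}, and $O(k)$ spare vertices
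suffice for trees with $k$ leaves~\cite{BM1}. We answer the question in full.

\begin{theo}\label{main}
For every $\Delta$ there is a constant $C=C(\Delta)$ such that, for every $n$,
every tournament on $n+C$ vertices contains every oriented tree on $n$ vertices
with maximum degree at most $\Delta$.
\end{theo}

An example due to Allen and Cooley (see~\cite{KMO,MN}) shows that
$C(\Delta)\ge2\Delta-4$. Take a directed path on $n-2\Delta+2$ vertices, with
$\Delta-1$ in-leaves at its first vertex and $\Delta-1$ out-leaves at its last.
Take tournaments $G_1,G_2,G_3$, where $G_1$ and $G_3$ are regular on $2\Delta-3$
vertices and $|G_2|=n-2\Delta+1$, and direct all edges from $G_i$ to $G_j$ for
$i<j$. The whole path would have to lie in $G_2$, which is too small.

Mycroft and Naia~\cite{MN} asked whether $2\Delta-4$ spare vertices suffice when
$n$ is large. We do not settle this. Our constant is very large, and our proof
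does not give a bound which is linear or even polynomial in $\Delta$. In
particular Theorem~\ref{main} does not imply the result of~\cite{BM2} when
$\Delta$ grows quickly with $n$.

Havet and Thomass\'e (see~\cite{H}) conjectured that $n+k-1$ vertices suffice for
every oriented tree with $n$ vertices and $k$ leaves. Benford and
Montgomery~\cite[Theorem~1.2]{BM1} proved that for each $k$, if $n$ is large
enough, then $n+k-2$ vertices suffice. Using their theorem when $k<C(\Delta)+2$
and Theorem~\ref{main} otherwise, we obtain the conjecture for all large trees of
bounded degree.

\begin{cor}
For every $\Delta$ there is $n_0$ such that, for $n\ge n_0$ and all $k$, every
tournament on $n+k-2$ vertices contains every oriented tree with $n$ vertices,
$k$ leaves and maximum degree at most $\Delta$.
\end{cor}

\subsection{Outline of the proof}

We embed the tree outwards from a root, in steps. In Section~\ref{sec:approx} we
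derive from Theorem~\ref{kmo} an approximate embedding result for branches which
hang from vertices that are already embedded. In each step we apply this result
to some of the remaining branches, and hand the vertices which it misses to the
others. Once the remaining part of the tree has bounded size, the approximate
result completes the embedding.

The number of steps is unbounded, so we cannot afford to lose even one vertex per
step. The danger is that a branch directed away from the embedded part can never
return to a vertex which it has left behind. In each step we therefore take a new
median order of the unused vertices. We send a short path of the tree, the
\emph{stretch}, back to the earliest vertex that it can reach in this order, and
from there along consecutive vertices. A random sample of the previous order is
kept to provide the necessary paths. The branches hanging from the stretch are
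small, and can mostly be embedded greedily. At the end of the stretch we embed a
subtree of bounded size, the \emph{hub}, whose branches supply the next step.

Branches directed towards the hub have to be placed before it in the order. If
their total size is small, we prune them to arborescences and treat these by a
simpler instance of the same process. The vertices left over are put into later
median orders and used again. If their total size is large, the process splits
into two, one on each side of the hub. We always finish one of two processes
before the other splits again, so the number of spare vertices stays bounded.

Section~\ref{sec:states} describes the invariant which we maintain.
Sections~\ref{sec:hub} and~\ref{sec:stretch} give the two halves of a step, and
Section~\ref{sec:proof} completes the proof.

\section{Definitions and tools}

\subsection{Notation}

Throughout, $G$ is a tournament and $\Delta\ge2$ is fixed. Trees are oriented and
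rooted, and have maximum degree at most $\Delta$ unless we say otherwise. We
write $T_z$ for the subtree consisting of $z$ and all vertices below $z$. A
\emph{turn} of a path is an inner vertex which is a source or a sink of the path.
We identify an embedded vertex with its image, and call a vertex of $G$
\emph{unused} if it is not an image. We write $U\Ra V$ if $u\to v$ for all
$u\in U$ and $v\in V$. Each definition and statement has a \emph{dual}, obtained
by reversing all edges and all orders.

If $S$ is a subtree containing the root of $T$, the components of $T-S$ are the
\emph{branches} of $S$. A branch is joined by one edge to a vertex of $S$, its
\emph{attachment}. It is an \emph{out-branch} if this edge points away from the
attachment, and an \emph{in-branch} otherwise. It is \emph{pure} if all its
edges, including the attaching edge, point away from the attachment, or all point
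towards it. The \emph{anchor} of an in-branch consists of those of its vertices
from which a directed path leads to the attachment. The anchor is a pure
in-branch, and the rest of the branch consists of out-branches attached to the
anchor.

By Theorem~\ref{sahili}, any forest $B$ can be embedded in any set of $3|B|$
vertices. In particular, an out-branch $B$ can be embedded among any $3|B|$
unused outneighbours of its attachment, and dually. We call this \emph{dumping}
the branch.

A \emph{link} from $u$ to $v$ \emph{through} $Y$ is a directed path
$u\to y_1\to y_2\to v$ with $y_1,y_2\in Y$. Deleting $r$ vertices from $Y$
destroys at most $2r|Y|$ such links. As usual, $x\ll y$ means that $x$ is
sufficiently small in terms of $y$, and we omit rounding where it does not
matter.

\subsection{Probabilistic and extremal estimates}

The first lemma is a special case of the bounded differences
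inequality~\cite{Mc}.

\begin{lemma}\label{conc}
Let $Y$ be a random subset of an $N$-set $U$, with the elements chosen
independently. Let $U'\subseteq U$ and let $H$ be a digraph on $U$. With
probability at least $1-4e^{-\lambda^2N/2}$, the quantity $|U'\cap Y|$ is within
$\lambda N$ of its mean and $e(H[Y])$ is within $\lambda N^2$ of its mean.
\end{lemma}

The second is the standard argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}
and Erd\H{o}s~\cite{Er}.

\begin{lemma}\label{kst}
Suppose that $1/M\ll\gamma'\ll\gamma,1/\omega$ and $r\le4$. Let $V_1,\dots,V_r$
be sets of size at least $M$, and let $H\subseteq V_1\times\dots\times V_r$ have
density at least $\gamma$. Then $H$ contains a product $A_1\times\dots\times A_r$
with $|A_i|\ge\omega$ for all $i$ and $|A_r|\ge\gamma'|V_r|$.
\end{lemma}

\begin{proof}
By convexity, some $\omega$ elements of $V_1$ have at least
$(\gamma/2)^\omega|V_2|\cdots|V_r|$ common extensions in $H$. Repeat with these
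extensions in place of $H$.
\end{proof}

\subsection{Median orders}

A \emph{median order} of a tournament is an order of its vertices with as many
forward edges as possible. Distances in an order are differences of indices. Put
$c=10^{-5}$. Parts (a) and (b) below are standard. Part (c) is a counting version
of a lemma of Benford and Montgomery~\cite{BM1} on paths of length three. Related
arguments, combining median orders with Lemma~\ref{kst}, were used for powers of
paths in~\cite{D+,GKS}.

\begin{lemma}\label{median}
Let $v_1,\dots,v_N$ be a median order, let $i<j$, and put
$J=\{v_{i+1},\dots,v_{j-1}\}$ and $s=|J|$.
\begin{itemize}
\item[(a)] The vertex $v_i$ dominates at least half of $J\cup\{v_j\}$, and $v_j$
is dominated by at least half of $J\cup\{v_i\}$. In particular $v_i\to v_{i+1}$.
\item[(b)] Either $v_i\to v_j$, or $v_i\to u\to v_j$ for some $u\in J$.
\item[(c)] If $s\ge100$, there are at least $cs^2$ links from $v_i$ to $v_j$
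through the \emph{middle} of $J$, that is, $J$ without its first and last
$\lfloor cs\rfloor$ vertices.
\item[(d)] Let $D\subseteq\{i+2,\dots,N-2\}$ be a set whose elements differ by at
least $4$. Then there is a directed path from $v_i$ which visits the vertices
$v_r$ with $r\ge i$ and $r\notin D$ in order, except that it may interchange
$v_{r-1}$ and $v_{r+1}$ for some $r\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) failed, moving $v_i$ after $v_j$, or $v_j$ before $v_i$, would give more
forward edges. Put $U=N^+(v_i)\cap J$ and $V=N^-(v_j)\cap J$. If $v_j\to v_i$
then $|U|,|V|>s/2$ by (a), which gives (b).

For (c), we first find $10cs^2$ links through $J$. If $|U\cap V|\ge s/50$, the
edges inside $U\cap V$ provide them. Otherwise fewer than $s/50$ vertices of $J$
lie outside $U\cup V$, as $|U|+|V|\ge s$. By (a), the first half of $J$ contains
at least $s/4$ vertices of $U$, and the second half contains at least $s/5$
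vertices of $V\sm U$. So there are at least $s^2/20$ pairs in which a vertex of
$U$ precedes a vertex of $J\sm U$. Moving $J\sm U$ in front of $U$ reverses
exactly these pairs, so at least half of them are forward edges. Hence at least
$s^2/40-s^2/50\ge10cs^2$ edges go from $U$ to $V$. In either case at most $4cs^2$
of the links leave the middle of $J$.

For (d), let $r\in D$. If $v_{r+1}\to v_{r-1}$, then (a) gives
$v_{r-1}\to v_{r+2}$ and $v_{r-2}\to v_{r+1}$. So one of
$v_{r-2}v_{r-1}v_{r+1}v_{r+2}$ and $v_{r-2}v_{r+1}v_{r-1}v_{r+2}$ is a directed
path. Join these paths by edges between consecutive vertices.
\end{proof}

\subsection{Basic tree properties}

\begin{lemma}\label{slim}
Let $T$ be a tree on at most $n$ vertices whose root may have any degree, and let
$S'$ be a subtree containing the root and its children. For all $k$ and $\beta>0$
there is a subtree $S\supseteq S'$, with $|S|/|S'|$ bounded in terms of $k,\beta$
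and $\Delta$, such that every branch $B$ of $S$ with $|B|>\beta n$ has a vertex
$z$ at distance $k$ from the root of $B$ with $|T_z|\ge|B|-\beta^2n$.
\end{lemma}

\begin{proof}
Start with $S'$, and as long as some branch violates the condition, add its root.
Along a downward path of added vertices $u$, the size $|T_u|$ drops by more than
$\beta^2n$ every $k$ steps. So such paths have length at most $k/\beta^2+k$.
\end{proof}

\section{Embedding a branch with room to spare}\label{sec:approx}

The constants in this section are local to it. We say that $x$ \emph{reaches} $v$
through a set $A$ with \emph{width} $\omega$ if either $x\to v$, or there are
sets $A_1,A_2,A_3\subseteq A$ of size at least $\omega$ with
\[
x\Ra A_1\Ra A_2\Ra A_3\Ra v\Ra A_1.
\]
The sets $A_i$ are then disjoint. We call $A$ an \emph{antenna}. Deleting $r$
vertices from $A$ reduces the width by at most $r$. Two vertices are reached
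\emph{in the same way} if both are outneighbours of $x$, or if the same three
sets serve for both. There are at most $8^{|A|}+1$ ways. For the attachment of an
in-branch we always use the dual notion.

\begin{lemma}\label{antenna}
Suppose that $1/n\ll1/a\ll1/M\ll1/\omega,\gamma,\lambda$. Let
$M/2\le|\Omega|\le11M$, and let $W$ and $Y$ be sets of at most $n$ vertices,
disjoint from $\Omega$. Suppose that there are at least $\gamma n^2$ links
through $Y$ from each vertex of $\Omega$ to each vertex of $W$. Then there is
$A\subseteq\Omega\cup Y$ with $|A|\le a$ such that all but $\lambda|\Omega|$
vertices of $\Omega$ reach all but $\lambda n$ vertices of $W$ through $A$ with
width $\omega$.
\end{lemma}

\begin{proof}
Let $1/M\ll1/M_0\ll\gamma'\ll1/\omega,\gamma$. Call $(x,v)\in\Omega\times W$
\emph{bad} if $v\to x$ and $|N^+(x)\cap N^+(v)\cap\Omega|<M_0$. Each $v$ lies in
at most $2M_0$ bad pairs, since $N^+(v)\cap\Omega$ induces a tournament. So all
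but $\lambda|\Omega|$ vertices $x$ lie in at most $\lambda n/2$ bad pairs.

Fix such an $x$, and suppose that $\lambda n$ vertices are not yet reached from
it. Then at least $2^{-11M}\lambda n/2$ of them dominate one and the same set
$V_1\subseteq N^+(x)\cap\Omega$ of size $M_0$. Apply Lemma~\ref{kst} to the links
from $V_1$ to these vertices. We obtain sets $A_1,A_2,A_3$ of size $\omega$
through which a $\gamma'$-fraction of them are reached, and we add these sets to
$A$. The number of rounds is bounded in terms of $M$.
\end{proof}

The next lemma steers most of a branch into a prescribed set. Its random
labelling is a variant of the random allocation in~\cite{KMO}. Depth is measured
from the root of the branch.

\begin{lemma}\label{steer}
Let $j\ge1$, $\theta=(1-2^{-6})^j$ and $d_0=\Delta^{6j+4}$. Let $B$ be an
out-branch at $x$, with a probability distribution on its vertices of depth at
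least $6j$ (if there are any). Suppose that $x$ reaches all vertices of $R$ in
the same way through a set $A$ of unused vertices, with width $3d_0$. Then there
are a partition $B=B_A\cup B_R\cup B_Z$ and an embedding of $B_A$ in $A$ such
that:
\begin{itemize}
\item[(i)] $B_A$ is empty or is a subtree which contains the root and has depth
at most $6j+2$, and $B_Z$ is a union of out-branches of $B_A$ whose vertices have
depth greater than $6j$;
\item[(ii)] $B_A\cup B_Z$ has probability at most $\theta$;
\item[(iii)] the roots of the components of $B_R$ may be placed at any vertices
of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x\Ra R$, take $B_R=B$. Otherwise $x\Ra A_1\Ra A_2\Ra A_3\Ra R\Ra A_1$. We
label vertices by elements of $\mathbb Z_4$, giving the root label $1$. Children
of a vertex labelled $0$ get label $0$. Any other vertex of depth at most $6j$
independently either copies the label of its parent or \emph{moves}, each with
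probability $1/2$. To move is to add $1$ if the edge points away from the parent,
and to subtract $1$ otherwise. Among any six consecutive edges, three have the
same direction, so label $0$ is attained along them with probability at least
$2^{-6}$. Hence we may fix a labelling in which the vertices at or below a
nonzero label of depth $6j$ have total probability at most $\theta$.

Below depth $6j$, a child of a vertex with nonzero label moves if its edge points
towards the parent. Otherwise it is put into $B_Z$, together with its subtree.
Let $B_R$ consist of the vertices labelled $0$, and embed the forest of vertices
labelled $i$ in $A_i$ for $i=1,2,3$.
\end{proof}

\begin{lemma}\label{approx}
For every $\alpha>0$ there is $d$ such that the following holds for every $a$ and
all sufficiently large $n$. Let $B$ be an out-branch at $x$. Let $W,Z,A$ be
disjoint sets of unused vertices with $|B|+\alpha n\le|W|\le n$ and $|A|\le a$.
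Suppose that $x$ reaches every vertex of $W$ through $A$ with width $3d$, and
that every vertex of $A$ has at least $\alpha n$ outneighbours in $Z$. Then $B$
can be embedded in $W\cup Z\cup A$, using at most $d$ vertices of $A$ and at most
$\alpha n$ vertices of $Z$.
\end{lemma}

\begin{proof}
Let $1/a'\ll1/M\ll1/\omega\ll\beta\ll1/j\ll\lambda\ll\alpha,1/\Delta$. Take
$\theta$ and $d=d_0$ as in Lemma~\ref{steer}. Apply Lemma~\ref{slim} to $B$, with
$k=6j+1$ and with $S'$ the set of vertices of depth at most $6j+3$, to obtain
$S$. Let $n^+$ and $n^-$ be the total sizes of the out-branches and of the
in-branches of $S$. Split a median order of $W$ into consecutive intervals
$W^-,W^0,W^+$ with $|W^\pm|\ge n^\pm+\alpha n/3$ and $|W^0|\ge\alpha n/4$. In the
middle third of $W^0$ choose a set $\Omega$ of $M$ vertices which $x$ reaches in
the same way.

Lemmas~\ref{median}(c) and~\ref{antenna} give an antenna $A^+$, of size at most
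$a'$ and width $\omega$, through which all but $\lambda M$ vertices of $\Omega$
reach all but $\lambda n/10$ vertices of $W^+$. We use only links through the
middles of the intervals concerned, so each vertex of $A^+$ has at least
$c\alpha n/30$ outneighbours in $W$. Choose $A^-$ dually for $W^-$, and call a
vertex of $\Omega$ \emph{good} if it is exceptional for neither antenna. The
vertices of $A^+\cup A^-$ are reserved for use as antennas. By Lemma~\ref{conc}
there is $Z'\subseteq W\sm(\Omega\cup A^+\cup A^-)$ with $|Z'|\le\alpha n/50$ and
the following property: if a vertex has at least $c\alpha n/100$ inneighbours or
outneighbours in one of $W,W^+,W^-$, then at least $2\lambda n$ of these lie
in~$Z'$.

Apply Lemma~\ref{steer} to $B$, with the uniform distribution and $R=\Omega$.
Dump $B_Z$ in $Z$, noting that $|B_Z|\le\theta n$. Embed $S\cap B_R$ among the
good vertices. It remains to embed those branches of $S$ which lie in $B_R$. We
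treat the out-branches; the in-branches are dual.

Let $B'$ be an out-branch at a good vertex $u$ with $|B'|\le\beta n$, and let
$W'\subseteq W^+$ be a set of at least $\lambda n$ unused vertices. At least half
of the vertices of $W'$ have $|W'|/10$ inneighbours and $|W'|/10$ outneighbours
in $W'$, and $u$ reaches $d_0$ of these in the same way. So Lemma~\ref{steer}
lets us embed $B'_A$ in $A^+$, place the roots of $B'_R$ in $W'$, dump the rest
of $B'_R$ in $W'$, and dump $B'_Z$ in $Z'$. Call this operation
\emph{sending} $B'$ to $W'$. We shall use at most $(\theta+\beta)n$ vertices of
$Z'$ in total, and a bounded number of antenna vertices which is much smaller
than $\omega$. So the operation remains possible throughout.

First take each branch with more than $\beta n$ vertices, and its vertex $z$ from
Lemma~\ref{slim}. By Theorem~\ref{kmo} we can embed the subtree at $z$ in
$W^+\sm Z'$, avoiding the first and last $\alpha n/100$ vertices of $W^+$. The
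image of $z$ then has at least $\lambda n$ unused inneighbours and $\lambda n$
unused outneighbours in $Z'\cap W^+$. Send the rest of the branch to whichever of
these two sets the parent of $z$ requires, with the distribution concentrated on
that parent. By Lemma~\ref{steer}(ii), the parent lands in this set. These
remainders have total size at most $\beta n$. Finally, send each remaining branch
to the unused part of $W^+\sm Z'$, with the uniform distribution.
\end{proof}

\section{The invariant}\label{sec:states}

For the rest of the paper fix constants with
\begin{gather*}
1/\sigma\ll1/a\ll1/M\ll1/K\ll1/d\ll\alpha\ll\gamma,\kappa\ll\rho\ll1/h\ll1/h_0,\\
1/h_0\ll\beta\ll\eps\ll\zeta,1/k\ll\delta\ll\eta\ll c,1/\Delta,
\end{gather*}
and put
\[
L=12/\eta,\qquad w=\sigma^{1/3},\qquad X=\sigma^{2/3},\qquad n_1=\sigma/\kappa.
\]
Thus $a\ll w\ll X\ll\sigma$, and $\sigma$ is negligible compared with
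$\rho^{10}n_1$. From now on all antennas have at most $a$ vertices.

\subsection{Hubs}

\begin{lemma}\label{plan}
Let $T$ be a tree on $N\ge\sigma$ vertices, whose root may have degree up to
$\Delta^8h_0$. Then there is a subtree $S$, the \emph{hub}, which contains the
root and its children and has the following properties. We have $|S|\le h$, and
$|S|\le h_0$ if the root has degree at most $\Delta$. Branches are attached only
at vertices with no child in $S$. If the out-branches have total size at least
$\delta N$, then one of them, the \emph{leading} out-branch, has attachment $q_0$
and contains a downward path $q_1\dots q_k$ from its root such that
$|T_{q_k}|\ge\rho N$ and:
\begin{itemize}
\item[(i)] either $q_0\dots q_{L+3}$ is directed, or $q_0\dots q_k$ has at least
six turns;
\item[(ii)] either the branches at $q_0$ have total size at most $\beta N$ (and
we call the leading branch \emph{small}), or $|T_{q_k}|\ge\beta N/2$ and all but
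$\beta^2N$ of the vertices of these branches lie in $T_{q_k}$.
\end{itemize}
The same holds for the in-branches.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{slim}, with $2k$ in place of $k$ and with $S'$ consisting of the
root and its children, to obtain $S_0$. Call a vertex $z$ \emph{relevant} if it
has distance more than $2k$ from $S_0$ and, should its branch have more than
$\beta N$ vertices, it lies below the vertex given by Lemma~\ref{slim}. All but
$2\beta N$ vertices are relevant.

For a relevant $z$, let $z_0z_1\dots$ be the path from $S_0$ to $z$. Call
$j\in[k]$ \emph{bad} for $z$ if $z_j\dots z_{j+k}$ satisfies neither alternative
of (i). If $j_0$ is the least bad index, there are at most five turns among
$z_{j_0+1},\dots,z_k$. Every bad $j\le k-L-2$ has one of these turns among
$z_{j+1},\dots,z_{j+L+2}$. So at most $7L$ indices are bad for $z$. Hence some
$j\in[k]$ is bad for at most $7LN/k\le\delta N/4$ relevant vertices.

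Let $S$ consist of all vertices within distance $j$ of $S_0$. If the out-branches
of $S$ have total size at least $\delta N$, they contain $\delta N/2$ relevant
vertices $z$ for which $j$ is not bad. At least $\rho N$ of these share the same
$z_{j+k}$, and we take $q_i=z_{j+i}$. The first alternative of (ii) holds if the
branch of $S_0$ containing this path has at most $\beta N$ vertices, and the
second holds otherwise.
\end{proof}

We fix these choices once and for all for each tree.

\subsection{Loads}

A \emph{forward load} consists of an out-branch $Q$ (the \emph{line}) at an
embedded vertex $x$, a downward path $x=q_0,q_1,\dots,q_l=y$ into $Q$ with
$l\le k$ (the \emph{stretch}), and at most $\Delta h$ further out-branches at
embedded vertices (the \emph{bulk}). Its \emph{size} $m$ is the total size of the
line and the bulk. We require the following.
\begin{itemize}
\item[(Q1)] Either $l=L$ and the stretch is directed (it is \emph{straight}), or
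$q_{l-1}$ is the sixth turn of the stretch (it is \emph{winding}).
\item[(Q2)] $m\ge\rho^2n_1$, $|Q_y|\ge\rho m$ and $|Q|-|Q_y|\le\eps m$.
\item[(Q3)] If the bulk is non-empty then $|Q|\le\eps m$.
\end{itemize}
\emph{Backward loads} are dual. The \emph{side branches} of the stretch are the
branches at $q_1,\dots,q_{l-1}$ which do not contain $y$.

The hub $S$ of $Q_y$ is called the hub of the load. The load is \emph{two-sided}
if the out-branches and the in-branches of $S$ both have total size at least
$\delta m$. Both directions are then \emph{active}, and the bulk is empty by
(Q3). Otherwise the load is \emph{one-sided}, and its only active direction is
one in which the branches of $S$ have the larger total size.

We now fix what is to happen to each branch.
\begin{itemize}
\item If $m\ge n_1$, each active direction has a \emph{successor} load. Its line
is the leading branch in that direction, and its stretch is an initial segment of
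the path from Lemma~\ref{plan}. There is one exception. If the load is two-sided
and this path starts with $L+3$ edges in one direction, then its first three new
vertices are embedded along with the hub, and the line and stretch start from the
third of them. The other branches at these three vertices are called
\emph{loose}.
\item If the load is one-sided, all branches of $S$ in the inactive direction are
\emph{loose}. So are the other branches at the attachment of the successor's
line.
\item If a leading branch is small, the remaining branches of $S$ in its
direction form the bulk of the successor. Otherwise the successor has no bulk.
\item All other branches of $S$, and the bulk of the present load, are
\emph{ballast}.
\end{itemize}
For a one-sided load with a winding stretch we shall sometimes add $q_{l-1}$ to
the hub as its new root. The side branches at $q_{l-1}$ are then loose as well.

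Each successor is a load. Indeed, put $N=|Q_y|$. The successor has size at least
$\delta N/2$ if the leading branch is small, and at least $\beta N/2$ otherwise,
so (Q2) and (Q3) follow from Lemma~\ref{plan}. Its size is always at least
$\rho^2m$. The loose branches have total size at most $2\delta m$, and at most
$2\beta m$ in the two-sided case.

A forward load is \emph{delicate} if its stretch is straight and it is one-sided
with active direction `out'. It is \emph{anchored} if it is delicate and the
anchors of those side branches which are in-branches have total size at least
$2w$. In this case we call them \emph{the anchors of the load}, we let $m^\circ$
be $m$ minus their total size, and we put $b=2w$. For all other loads put
$m^\circ=m$ and $b=0$. A load is \emph{pure} if its line and bulk are pure. A
pure load is delicate and not anchored, and its successor is pure.

\subsection{Berths}

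A \emph{berth} is a set $O$ of unused vertices inside an interval $I$ of some
median order such that, for each $s\ge X$, at most $\eta s/10$ of the last $s$
vertices of $I$ lie outside $O$. The last $M$ vertices of $O$ form its
\emph{gate}. A vertex $v$ is \emph{tied} to $O$ by a set $Y$ if
$Y\cap O=\emptyset$, $|Y|\ge X/2$, and there are at least $\gamma|Y|^2$ links
through $Y$ from each vertex of the gate to $v$.

\begin{lemma}\label{berth}
Let $O$ be a berth, and let some unused vertices outside $O$ be declared
\emph{available}. Suppose that each of at most $\Delta^4h_0$ embedded vertices is
tied to $O$ by a set in which all but $w$ vertices are available. Then any pure
in-branches at these vertices, of total size at most $|O|-2\sigma$, can be
embedded in $O$ together with at most $h$ available vertices of these sets.
\end{lemma}

We prove this in Section~\ref{sec:proof}. The proof uses
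Lemmas~\ref{hub} and~\ref{delicate} only for pure loads, and for pure loads those
lemmas do not use Lemma~\ref{berth}.

\subsection{States and sites}

A \emph{state} is a forward load together with disjoint sets $F,P,O$ of unused
vertices and an antenna $A$ of unused vertices, disjoint from $O$, which satisfy
(S1)--(S5) below; or it is the dual of this. Put $n=|F|$. A vertex is \emph{high}
if it has at least $cn/10$ outneighbours in $F$. It is \emph{central} if it has
at least $\zeta n$ inneighbours and at least $\zeta n$ outneighbours in $F$.
\begin{itemize}
\item[(S1)] $n=m^\circ+\sigma+b$ and $|F\cup P\cup O\cup A|\le m+5\sigma$.
\item[(S2)] All vertices of $A\cup O$ are high. Each attachment of the bulk
reaches all but $\alpha n$ vertices of $F$ through $A$ with width $5K$.
\item[(S3)] For all but $\delta n/10$ vertices $v\in F$ there are at least
$\zeta^2n^2$ links from $x$ to $v$ through the central vertices of $F$.
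\item[(S4)] If the load is delicate, there is a directed path from $x$ to a
vertex $x'$, the \emph{lead-in}, whose vertices other than $x$ are at most
$10/\eta$ high vertices of $F$. There is also a set $H\subseteq F\cup P$ of high
vertices off the lead-in such that, for each $v\in F$ off the lead-in, one of the
following holds: $x'\to v$; or $x'\to u\to v$ for some $u\in H$; or for some
$Y\subseteq H$ there are more than $10|Y|$ links from $x'$ to $v$ through $Y$.
\item[(S5)] If the load is delicate and not pure, then $O$ is a berth with
$m-m^\circ+2\sigma$ vertices, and every vertex of $F\cup H$ is tied to $O$ by a
set of high vertices of $F\cup P$.
\end{itemize}

Halfway through a step, the stretch will have been embedded up to and including
the root of the hub, together with all side branches at its earlier vertices. We
describe this situation for a load which is two-sided or has active direction
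`out'; the remaining case is dual. There will be a median order $v_1,\dots,v_N$
of a set $V$ in which no other vertices are used, and an index $t$. The vertices
before and after $v_t$ form the \emph{left} and \emph{right side}.

Each side has a \emph{demand}. For a two-sided load, the demand of the right side
is the total size of the forward successor (if any) and of the ballast and loose
out-branches, and dually for the left side. For a one-sided load, the demand
$m^-$ of the left side is the total size of the anchors of the loose in-branches
and the anchors of the successor. The demand of the right side is then the number
of all other unembedded vertices of the load. Let $b'$ be the value of $b$ for
the successor of a one-sided load, or $0$ if there is none. Note that $b'\le m^-$.

We call the situation a \emph{site} if the following hold.
\begin{itemize}
\item[(T1)] For a two-sided load, the root of the hub is at $v_t$, and no other
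vertex within distance $\sqrt\eps m/2$ of $v_t$ is used. For a one-sided load,
there is a path $\Pi$ from $v_t$ as in Lemma~\ref{median}(d), with $|D|\le2$. The
used vertices among $v_t,\dots,v_{t+K}$ are those indexed by $D$ and an initial
segment of $\Pi$, which has at most $L$ vertices and ends at the root of the hub.
\item[(T2)] For each $s\ge K$, at most $\eta s/100$ vertices within distance $s$
of $v_t$ are used. At most $3w$ vertices within distance $\sqrt\eps m/2$ of $v_t$
are used.
\item[(T3)] The number of unused vertices on each side exceeds its demand by at
least $10\sigma$, with two exceptions. On the active side of a one-sided load we
require an excess of only $\sigma+b'$, and for a pure load we require nothing of
the other side. The two excesses add up to at most $40\sigma$.
\item[(T4)] If the load has a bulk, then $V$ consists of all but at most $L$
vertices of $F$ and at most $30\sigma$ further vertices, and at most $k$ vertices
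of $A$ are used. Here $F$ and $A$ come from a state for the load.
\end{itemize}

\section{Embedding a hub}\label{sec:hub}

In this section we pass from a site to states for the successors. We begin with
two consequences of Section~\ref{sec:approx}.

\begin{lemma}\label{window}
Let $\Omega$ be a set of between $M/2$ and $11M$ unused vertices in a median
order, followed by a set $U$ of $N\ge\sigma$ unused vertices. Suppose that
whenever $u\in\Omega$ and $v\in U$ have $s\ge\alpha^2N/2$ vertices between them,
at most $\eta s$ of these lie outside $U$. Then there is an antenna in
$\Omega\cup U$ through which all but $\alpha M$ vertices of $\Omega$ (the
\emph{good} vertices) reach all but $2\alpha^2N$ vertices of $U$ with width
$20K$. Each vertex of this antenna has at least $cN/3$ outneighbours in $U$.
\end{lemma}

\begin{proof}
Let $W$ be $U$ without its first $\alpha^2N$ vertices. For $u\in\Omega$ and
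$v\in W$, at least $cs^2/2$ of the links from Lemma~\ref{median}(c) go through
$U$. An inner vertex of such a link is followed by about a $c$-fraction or more
of the interval from $u$ to the end of $U$. So by Lemma~\ref{median}(a) it has at
least $cN/3$ outneighbours in $U$, as does $u$. Now apply Lemma~\ref{antenna}.
\end{proof}

\begin{lemma}\label{ballast}
Let $N\ge\sigma$, let $W$ be a set of at most $N$ unused vertices, and let
$B_1,\dots,B_r$ be branches, where $r\le2\Delta h$. Suppose that for each $i$ the
attachment of $B_i$ reaches at least $|B_1|+\dots+|B_i|+\kappa N/3$ vertices of
$W$ through an antenna of width $2K$. Suppose also that each vertex of this
antenna has at least $\alpha^{1/4}N$ neighbours in $W$ in the direction of $B_i$.
Then the branches can be embedded in $W$ together with at most $rd$ antenna
vertices.
\end{lemma}

\begin{proof}
Remove the antennas from $W$. By Lemma~\ref{conc} there is $Z\subseteq W$ of size
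at most $2\sqrt\alpha N$ which contains $\alpha^{3/4}N/2$ of the relevant
neighbours of each antenna vertex. Apply Lemma~\ref{approx} or its dual to
$B_1,\dots,B_r$ in turn, each time using the unused vertices of $W\sm Z$ which
are reached.
\end{proof}

The next lemma creates a state. While the ballast is being embedded we protect an
initial segment and a random sample of the order.

\begin{lemma}\label{launch}
Suppose that we are given a forward load, and at most $2\Delta h$ further
branches (the ballast) of total size $m^*$. Let $O,P,U$ be sets of unused
vertices which occur in this order in some median order, where
$N:=|U|=m^\circ+\sigma+b+m^*\le3m/\rho^2$. Suppose that there is a directed path
from $x$ to a vertex $x'$ whose vertices other than $x$ number at most $10/\eta$
and are exactly the vertices of $U$ up to $x'$. Suppose also the following.
\begin{itemize}
\item[(L1)] The vertices $x,x'$ and the set $P$ lie within distance $4X$ of the
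first vertex of $U$. For each $v\in U$ after $x'$, at most an $\eta/2$-fraction
of the vertices between $x'$ and $v$ lie outside $P\cup U$.
\item[(L2)] If the load is delicate and not pure, then $O$ is a berth with
$m-m^\circ+2\sigma$ vertices. Between any vertex of its gate and $x'$ there are
at least $X$ and at most $3X$ vertices, all but $5w$ of them in $P$. Otherwise
$O=\emptyset$.
\item[(L3)] The attachments of the bulk reach all but $\alpha^{3/2}N$ vertices of
$U$ through an antenna $A$ of width $6K$, whose vertices each have at least
$cN/5$ outneighbours in $U$. The attachment of each ballast branch reaches all
but $\sqrt\kappa N$ vertices of $U$ through an antenna of width $4K$, whose
vertices each have at least $cN/20$ neighbours in $U$ in the direction of the
branch. All these antennas consist of unused vertices outside $O$.
\end{itemize}
Then the ballast can be embedded in $U$ and its antennas in such a way that the
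load forms a state with $O$, the unused parts of $P$ and $A$, and some
$F\subseteq U$.
\end{lemma}

\begin{proof}
Put $n=N-m^*$ and $\xi=\delta/100$. Call the first $\xi n$ vertices of $U$ the
\emph{front}. Let $F_0$ contain the front, and each other vertex of $U$
independently with probability $p=(1-3\xi)n/N\ge\rho^3$. We shall consider only
polynomially many sets of vertices and of links. So by Lemma~\ref{conc} we may
assume that each of them meets $F_0$ as expected, up to an error of $\alpha N$
vertices or $\alpha N^2$ links. In particular
$(1-4\xi)n\le|F_0|\le(1-3\xi/2)n$.

Apply Lemma~\ref{ballast} with $W=U\sm(F_0\cup A)$, which has at least
$m^*+\xi n$ vertices. Before doing so, delete from the ballast's antennas the
vertices of the path to $x'$ and the $K$ vertices following $x'$. At most
$\eta K/2$ vertices outside $W$ are used, and we delete these from $P$, $U$,
$F_0$ and $A$. Then (L1) still holds with $\eta$ in place of $\eta/2$. Let $F$ be
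a set of $n$ unused vertices of $U$ containing $F_0$ and $A\cap U$.

Any vertex with $cN/5$ outneighbours in $U$ is now high. By
Lemma~\ref{median}(a), this includes all vertices of $O$, of $P$ and of the
front. So (S1) and (S2) hold.

Consider a pair $u,v$ with $s\ge1/\eta$ vertices between them, of one of the
following kinds:
\begin{itemize}
\item $u=x'$, and $v\in U$ comes after $x'$;
\item $u$ is in the gate, and $v\in P\cup U$ comes after the gate and lies in $U$
or after $x'$;
\item $u=x$, and $v\in U$ is beyond the front.
\end{itemize}
By (L1) and (L2), at most $5\eta s$ of the $s$ vertices lie outside $P\cup U$. So
at least $cs^2/2$ of the links from Lemma~\ref{median}(c) go through $P\cup U$.
As in Lemma~\ref{window}, their inner vertices have at least $cN/3$ outneighbours
in $U$, and so are high. If $v$ lies in $P$ or in the front, all these links go
through $P\cup F$. Otherwise $s\ge\xi n/2$, and at least
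$p^2cs^2/3\ge\gamma n^2$ of them go through $F$.

Let $H$ be the set of high vertices of $F\cup P$ after $x'$. Then (S5) follows,
using either the vertices of $F\cup P$ between the gate and $v$, or the set of
all high vertices of $F$. Also (S4) follows for all $v$ with $s\ge1/\eta$. If
$s<1/\eta$, every vertex between $x'$ and $v$ lies in $H$ by (L1), and
Lemma~\ref{median}(b) applies.

Finally, at most $7\xi n\le\delta n/10$ vertices of $F$ lie among the first
$\xi N$ vertices of $U$. For any other $v\in F$, at least
$p^2cs^2/3\ge\zeta^2n^2$ of the above links from $x$ go through $F$. Their inner
vertices have at least $cs/3$ inneighbours and $cs/3$ outneighbours in $U$, and
so are central. This proves (S3).
\end{proof}

\begin{lemma}\label{hub}
Given a site, we can embed the hub, the loose branches and the ballast so that
the successors form states on disjoint sets. Only vertices of $V\cup A$ are used
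or belong to these states.
\end{lemma}

\begin{proof}
Let $\Omega^+$ be the set of unused vertices among
$v_{t+K+1},\dots,v_{t+K+M}$, and $\Omega^-$ the set of those among
$v_{t-K-10M},\dots,v_{t-K-1}$. For a pure load take $\Omega^-=\emptyset$. Put
$\Omega=\Omega^-\cup\Omega^+$. By (T2) and Lemma~\ref{median}(a), each of
$v_t,\dots,v_{t+K}$ has at least $M/3$ outneighbours in $\Omega^+$ and, unless
the load is pure, at least $M/3$ inneighbours in $\Omega^-$.

\medskip\noindent\emph{Case 1: The load is one-sided.}
By duality we may assume that the active direction is `out'. Then
$t\le3\delta m$ by (T3). Apply Lemma~\ref{window} to $\Omega$ and the unused
vertices after it, obtaining an antenna $A'$.

\emph{The hub.} If there is a successor, let $x^*$ be the attachment of its line.
Take the longest initial segment of the path from the root of the hub to $x^*$
which is directed away from the root, and embed it along $\Pi$. Embed each
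remaining component of the hub among the good outneighbours in $\Omega^+$, or the
good inneighbours in $\Omega^-$, of the vertex to which it is attached. Every
branch of the hub which is ballast or belongs to the successor's bulk is now
attached at a good vertex.

The vertex $x^*$ lies in $\Omega^-$ or on $\Pi$. In the first case put $x'=x^*$.
In the second, choose $x'=v_r$ on $\Pi$, at most $10/\eta$ steps after $x^*$,
such that $D$ contains no index in $[r-1,r+4/\eta]$.

\emph{The loose branches.} Here we avoid $A\cup A'$ and all vertices within
distance $20M$ of $v_t$. Suppose that the anchors of the loose in-branches have
total size $m''>0$. Let $O''$ consist of the first $m''+2\sigma$ unused vertices
of $V\sm A$. By (T2) and (T3), its last vertex is at distance between $7\sigma$
and $2\eps m$ from $v_t$. So $O''$ is a berth by (T2). By
Lemma~\ref{median}(c), each hub vertex is tied to $O''$ by the permitted unused
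vertices between $O''$ and $v_t$. Embed the anchors using Lemma~\ref{berth}.

What remains of the loose branches are out-branches of total size at most
$2\delta m$. They are attached at vertices within distance $3\delta m$ of $v_t$,
and each such vertex has at least $m/3$ unused outneighbours on the right side.
Dump these branches there, at distance at least $10^3\delta m/\eta$ from $v_t$.
Now, for each $s\ge K$, at most $\eta s/25$ vertices within distance $s$ of $v_t$
are used on the right side or within distance $20M$ of $v_t$.

\emph{The ballast.} Let $U$ be the set of unused vertices on the right side. By
(S2) and (T4), the attachments of the old bulk reach all but
$2\alpha|U|+30\sigma$ vertices of $U$ through the unused part of $A$, with width
$4K$. Each vertex of $A$ has at least $c|U|/20$ neighbours of the required
direction in $U$, because $U$ contains all but $6\delta m$ vertices of $F$. The
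good vertices reach all but $3\alpha^2|U|$ vertices of $U$ through the unused
part of $A'$, whose vertices still have at least $c|U|/4$ outneighbours in $U$.

If there is no successor, then $|U|\le2n_1$, and $|U|$ exceeds the size of the
ballast by at least $\sigma\ge\kappa|U|/2$. The ballast other than the old bulk
has size at least $\rho m/3\ge30\sigma$. So Lemma~\ref{ballast} applies, with the
old bulk listed first.

Otherwise, by (T3) we can discard at most $40\sigma$ vertices from the far end of
$U$ to give it the size required in Lemma~\ref{launch}. Let $P$ be the set of
unused vertices among the $2X$ vertices before $v_t$. If the successor needs a
berth, let $O$ consist of the required number of unused vertices outside $A$
immediately before $P$. There are enough of these after $O''$ by (T3), and (L2)
holds by (T2). We have checked (L3).

To check (L1), let $v\in U$, and suppose that there are $s$ vertices between $x'$
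and $v$. If $x'\in\Omega^-$, then $s\ge K$, and these vertices lie within
distance $s$ of $v_t$. If $x'$ is on $\Pi$ and $s\ge K/2$, they lie within
distance $2s$ of $v_t$. In both cases at most $\eta s/2$ of them are used. If
$x'$ is on $\Pi$ and $s<K/2$, at most two of them are used, and none is used if
$s\le4/\eta$. So Lemma~\ref{launch} gives the required state.

\medskip\noindent\emph{Case 2: The load is two-sided.}
Apply Lemma~\ref{window} to $\Omega$ and the right side, and its dual to $\Omega$
and the left side. Embed the components of the hub minus its root among vertices
of $\Omega^+$ or $\Omega^-$ which are good for both antennas. The two antennas
meet only in $\Omega$. Assign each vertex of $\Omega$ to one of them uniformly at
random. A set of $20K$ vertices retains at least $7K$ of them with probability at
least $1-e^{-K/10}$. So we can make the antennas disjoint, with width $7K$, in
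such a way that each hub vertex loses at most an $\alpha^2$-fraction of each
side.

If there are no successors, apply Lemma~\ref{ballast} on each side. Otherwise we
describe the right side; the left side is dual. Let $m'$ be the size of the
forward successor, and let $m'_a$ be the total size of its anchors.

If its stretch is winding, let $x'$ be the attachment of its line. Let $U$ and
$P$ consist of the unused vertices on the right side at distance more than $2X$,
and between $20M$ and $2X$, from $v_t$, respectively.

If its stretch is straight, we first embed the three extra vertices. Use a link
from the attachment of the leading branch to $x'=v_{t+m'_a+4\sigma}$, whose inner
vertices have distance more than $20M$ from $v_t$. Each of the three vertices has
at least $\delta m/3$ outneighbours on the right side and $\delta m/3$
inneighbours on the left side. Dump the loose out-branches on the right and the
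loose in-branches on the left, avoiding the antennas and all vertices within
distance $\sqrt\eps m$ of $v_t$. Let $U$ be the set of unused vertices after
$x'$, and let $P$ be the set of those among the $2X$ vertices before $x'$. If a
berth is needed, take it immediately before $P$, avoiding the antenna.

After doing this for both sides, at most $2\eps m$ vertices of $V$ are used. All
but $h+6$ of them have distance at least $\sqrt\eps m/2$ from $v_t$, and none of
these $h+6$ vertices lies in the range of either set $U$. By (T3) we can trim
each $U$ to the required size. So (L1)--(L3) hold on both sides, and we apply
Lemma~\ref{launch} and its dual.
\end{proof}

\section{Embedding a stretch}\label{sec:stretch}

We now pass from a state to a site. We assume that the load is forward. Vertices
of $A$ may be used for the stretch itself, but are avoided by everything else.
This will give (T4).

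\subsection{Delicate loads}

This is the case in which no vertex may be lost.

\begin{lemma}\label{delicate}
Suppose that we are given a state with a delicate load, and a set $E$ of
$30\sigma$ further unused vertices, or $E=\emptyset$ if the load is pure. Then we
can obtain a site using only $E$ and the sets of the state.
\end{lemma}

\begin{proof}
Embed the first vertices of the stretch along the lead-in. Call the unused
vertices of $F$ \emph{targets}. Let $V$ be the union of $E$ and the set of
targets, and let $v_1,\dots,v_N$ be a median order of $V$.

Let $m_1$ be the number of unembedded vertices of the load, other than the
anchors of the load and the vertices counted by $m^-$. By (S1) there are
$m_1+m^-+\sigma+b$ targets. Define $t_0$ by
\begin{equation}\label{tzero}
N-t_0+1=m_1+\sigma+b'+b/4.
\end{equation}
Since $b'\le m^-$, at least $3b/4+1$ targets have index at most $t_0$. Let $v_i$
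be the $w$th target if the load is anchored, and the first target otherwise. Then
$i\le t_0$, and $t_0-i\ge w/2$ in the anchored case. For a pure load $i=t_0=1$.
For any other load $m^-+29\sigma\le t_0\le3\delta m$.

\emph{The stretch.} Continue the stretch from $x'$ to $v_i$ by a path from (S4).
We can ensure that $v_{i+1}$ is not an inner vertex of this path, and that two
inner vertices in $V$ have distance at least $4$. For a path of length two this
holds since $v_i\to v_{i+1}$. For links through $Y$, these conditions exclude at
most $8|Y|$ links.

If the load is not anchored and $t_0-i<X$, put $t=i$. Otherwise choose
$t\in[t_0-10,t_0]$ such that $v_t$ and $v_{t+1}$ are unused. Then continue the
stretch from $v_i$ to $v_t$ by a link from Lemma~\ref{median}(c) with unused
inner vertices. In both cases Lemma~\ref{median}(d) gives a path $\Pi$ from $v_t$
which bypasses the used vertices among $v_{t+2},\dots,v_{t+K}$; there are at most
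two of these. Fewer than $L$ vertices of the stretch have been embedded so far,
and we embed the rest along $\Pi$. All vertices $v_r$ with $r\le t+2L$ are high,
so all of $q_1,\dots,q_l$ are high.

\emph{The anchors.} We next embed the anchors of the side branches which are
in-branches, using only high vertices. There are none if the load is pure.

Suppose first that the load is not anchored, so that these anchors have fewer
than $2w$ vertices. Each stretch vertex has at least $\gamma X/2$ high
inneighbours. Up to $v_i$ this follows from (S5). Each later stretch vertex has
index at least $cX/2$, so Lemma~\ref{median}(a) applies. Dump the anchors among
these inneighbours, avoiding all vertices within distance $10^3w/\eta$ of $v_t$.

Suppose now that the load is anchored. Call a vertex available if it is unused,
is not in $A\cup O$, and is not within distance $K$ of $v_t$. The stretch
vertices up to $v_i$ are tied to $O$ by (S5). Let $q$ be a later stretch vertex.
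It comes at least $cw/4$ places after $v_i$. The first $w$ targets lie among the
first $31\sigma$ vertices of $V$, so their distances from $q$ fall into
$O(\log\sigma)$ dyadic ranges. Hence at least $\sqrt w$ available targets among
them have distances from $q$ within a factor of two of each other. By
Lemmas~\ref{median}(c) and~\ref{kst}, there are sets $R\Ra C_2\Ra C_1\Ra q$, each
consisting of $\Delta^3$ available vertices before $q$, with $R\subseteq F$.
Embed the first three levels of the anchors at $q$ in $C_1$, $C_2$ and $R$. Do
this for each such $q$. The vertices embedded in the third level are tied to $O$
by (S5). So Lemma~\ref{berth} embeds all that remains of the anchors. In total at
most $2h$ vertices outside $O$ are used for the anchors, and all the images are
high.

\emph{The remaining side branches.} What is left of the side branches are
out-branches of total size at most $\eps m$, attached at high vertices. Dump them
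in $F$, avoiding the first $\sqrt\delta m$ vertices of $V$.

Conditions (T1) and (T2) hold by construction. For (T3), note that $t\le t_0$.
Every used vertex $v_r$ with $r\ge t$ is the image of a vertex counted by $m_1$,
apart from at most $2h\le b/4$ anchor vertices in the anchored case. So by
\eqref{tzero} the right side has an excess of at least $\sigma+b'$. If the load
is not pure, then $t\ge t_0-X$ and at most $3w$ vertices before $v_t$ are used,
so the left side has an excess of at least $10\sigma$. The total excess is at
most $40\sigma$ by (S1).
\end{proof}

\subsection{The remaining loads}

For the other loads, the stretch can be taken to any position that we need.

\begin{lemma}\label{coarse}
Suppose that we are given a state whose load is not delicate, and a set $E$ of
$30\sigma$ further unused vertices. Then we can obtain a site using only
$F\cup E$. If the load is two-sided, this remains true after any $5\sigma$
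vertices have been removed from $F$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_N$ be a median order of $V=F\cup E$. Then
$m+26\sigma\le N\le m+31\sigma$. Associate the direction `out' with the right
side and `in' with the left side. Say that an edge of the stretch \emph{needs}
the left side if it points away from $x$, and the right side otherwise.

We choose the root of the hub so that the edge of the stretch which leads to it
needs an active side. If the stretch is straight, the left side is active because
the load is not delicate, and the root is $y$. If the stretch is winding, its
last two edges need different sides. We take $y$ as the root if the last edge
needs an active side, and $q_{l-1}$ otherwise. In the latter case the load is
one-sided.

Let $t_0$ be the demand that the left side will have in the site. Let $\Lambda$
be the needed side of position $t_0$, so $|\Lambda|\ge0.9\delta m$. Let $C$ be
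$\Lambda$ without its first and last tenth. Each vertex of $C$ has at least
$|\Lambda|/25$ inneighbours and at least $|\Lambda|/25$ outneighbours in
$\Lambda$. Apart from the root of the hub, we shall embed nothing within distance
$\sqrt\eps m$ of position $t_0$.

We work in two phases. In the first we take the stretch into $C$, and dump the
side branches at the vertices embedded so far, wherever this is possible. We then
choose $t$. Everything in the second phase, apart from the root, is embedded in
$\Lambda$, so its effect on each side is known in advance. At most $\eps m$
vertices are embedded in the two phases before the root. Hence we can choose $t$
with $|t-t_0|\le2\eps m$ such that (T3) will hold at the end.

\emph{Straight stretches.} By (S3), there is a link through central vertices from
$x$ to some vertex $v$ in the first half of $C$. We may choose its inner vertices
outside the excluded range and outside the $L$ vertices which follow $v$. Embed
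$q_1,q_2,q_3$ on this link, and $q_4,\dots,q_{l-3}$ on the vertices following
$v$. All these vertices are central or lie next to or in $C$, so we can dump
their side branches. Now choose $t$. Join $q_{l-3}$ to $v_t$ by a link from
Lemma~\ref{median}(c) whose inner vertices are unused and outside the excluded
range. These inner vertices have at least $c|\Lambda|/10$ inneighbours and
$c|\Lambda|/10$ outneighbours in $\Lambda$, so we can dump their side branches
there.

\emph{Winding stretches.} By (S3), $x$ has at least $\zeta^2n/2$ central
outneighbours. By Lemma~\ref{kst} there are a set $B_0$ of $M$ such
outneighbours, outside the excluded range, and a disjoint set $B_1\subseteq C$ of
$M$ vertices, with $B_0\Ra B_1$ or $B_1\Ra B_0$. One of the two edges at the
second turn of the stretch has the right direction to pass from $B_0$ to $B_1$.
Embed the part of the stretch between $x$ and this edge in $B_0$. Dump the side
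branches at these vertices, avoiding $B_1$. Now choose $t$.

By Lemma~\ref{median}(a), at least $|\Lambda|/4$ unused vertices of $C\sm B_1$
are joined to $v_t$ in the direction required by the edge leading to the root. By
Lemma~\ref{kst} there are a set $B_2$ of $3k$ of these vertices and a set
$B_1'\subseteq B_1$ of size $3k$, with $B_1'\Ra B_2$ or $B_2\Ra B_1'$. One of the
two edges at the fourth turn can pass from $B_1'$ to $B_2$. Embed the stretch in
$B_1'$ up to this edge, and in $B_2$ from there up to the vertex before the root.
Embed the root at $v_t$, and dump the remaining side branches in $\Lambda$.

In both cases $v_t$ is the only used vertex within distance $\sqrt\eps m/2$ of
$v_t$, and at most $\eps m$ other vertices are used. So (T1) and (T2) hold, with
$D=\emptyset$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Pure branches}

Lemmas~\ref{delicate} and~\ref{hub} turn a state with a pure load into a state
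with a smaller pure load, or embed the load completely. They need no further
vertices, and for pure loads they do not use Lemma~\ref{berth}. So by induction,
\begin{equation}\label{pure}
\text{a pure load can be embedded within the sets of any state for it.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{berth}]
By discarding the first vertices of $O$, we may assume that $|O|$ exceeds the
total size of the branches by exactly $2\sigma$. Let $U$ consist of the vertices
of $O$ which are not among the last $3X$ vertices of the interval $I$. Apply the
dual of Lemma~\ref{window} to the gate and $U$.

Consider the subtrees rooted at the third level of the branches. There are at
most $\Delta^7h_0$ of them. If their total size is less than $n_1$, let $S$ be
the set of their roots. Otherwise join their roots to a new root, apply
Lemma~\ref{plan}, and let $S$ be the hub without the new root.

Take each tied vertex $v$ in turn. By Lemma~\ref{kst} there are sets
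$R\Ra C_2\Ra C_1\Ra v$ of size $3h$, where $R$ consists of unused good vertices
of the gate, and $C_1,C_2$ consist of available vertices of the set which ties
$v$. Embed the first two levels of the branches at $v$ in $C_1$ and $C_2$, and
the part of $S$ below $v$ in $R$.

If the subtrees have total size less than $n_1$, then the branches of $S$ can be
embedded by Lemma~\ref{ballast}, since $|U|\le2n_1$ and $U$ has at least
$3\sigma/2$ vertices to spare. Otherwise take the leading branch as the line of a
pure backward load. The other branches of $S$ form its bulk if the leading branch
is small, and are ballast otherwise. Let $P$ be the unused part of $O\sm U$, take
$x'=x$, and trim $U$ to the size required in Lemma~\ref{launch}. The vertex $x$
lies in the gate, so it is at distance at least $2X$ from $U$, and the dual of
(L1) follows from the definition of a berth. Hence the dual of
Lemma~\ref{launch} gives a state, and \eqref{pure} completes the embedding.
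\end{proof}

\subsection{The induction}

\begin{lemma}\label{finish}
Suppose that we are given one or two states on disjoint sets, whose loads have
total size $m$. Let $R$ be a set of at least $m+100\sigma$ unused vertices which
contains all their sets. Then the loads can be embedded in $R$.
\end{lemma}

\begin{proof}
We use induction on $m$. By a \emph{step} for a state we mean an application of
Lemma~\ref{delicate} or~\ref{coarse}, followed by Lemma~\ref{hub}. A step needs
at most $30\sigma$ vertices outside the sets of the states. It reduces the total
size of the loads, and reduces the number of unused vertices of $R$ by the same
amount. It replaces the state by at most one state if the load is one-sided, and
by at most two otherwise.

By (S1), at least $90\sigma$ vertices of $R$ lie outside the sets of the states.
So if there is only one state, or if the first load is one-sided, we perform a
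step for the first state and apply the induction hypothesis.

Suppose now that there are two states, with loads of sizes $m_1$ and $m_2$, and
that the first load is two-sided. Remove $5\sigma$ vertices from the set $F$ of
the first state. By (S1), its sets now contain at most $m_1$ vertices. So the
rest of $R$ has at least $m_2+100\sigma$ vertices, and by induction we can embed
the second load there. This leaves at least $100\sigma$ unused vertices outside
the sets of the first state. By the last sentence of Lemma~\ref{coarse}, we can
still perform a step for the first state. At most two states result, and the
induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C=2n_1$, so that $C\ge100\sigma$. Let $T$ be an oriented tree on $n$
vertices with maximum degree at most $\Delta$, and let $G$ be a tournament on
$n+C$ vertices. If $n\le n_1$, then $G$ contains $T$ by Theorem~\ref{sahili}.

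Otherwise root $T$ at any vertex $y$. The definitions of the hub, the successors
and a site depend only on $Q_y$, the bulk and $m$, and the proof of
Lemma~\ref{hub} does not use the stretch. So we may apply them with $Q_y=T$, with
$m=n$ and with no bulk. Take a median order of any $n+30\sigma$ vertices of $G$,
choose $t$ so that (T3) holds, and embed $y$ at $v_t$. This is a site.
Lemma~\ref{hub} now embeds all of $T$ except for the loads of at most two states,
and Lemma~\ref{finish} embeds these loads.
\end{proof}

\end{document}
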